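# Ringdown, stability and late-time tails of the new bumblebee black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the coupled linear perturbation problem for the bumblebee black hole whose vacuum expectation value has both temporal and radial components. The vacuum vector may be spacelike, lightlike or timelike, and its norm is free to fluctuate. An exact change of variables reduces the problem to Einstein, Maxwell and Klein–Gordon equations on three effective black holes, together with two transport equations. The axial and polar gravitational frequencies are the Schwarzschild ones multiplied by an explicit constant, which the background metric does not determine. Under explicit conditions that hold at small coupling, the black hole is mode stable for all multipoles when $V''\ge0$ and unstable when $V''<0$. Price's law nevertheless fails. For a non-null vacuum vector, compactly supported polar gravitational waves generically leave a $t^{-l-1}$ tail in the physical metric. The tail slows to $t^{-2(l+1)/3}$ when the background metric is exactly Schwarzschild. Both amplitudes are obtained in closed form.

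## I. Introduction

A tensor field that acquires a vacuum expectation value (VEV) breaks Lorentz symmetry spontaneously [1]. Bumblebee gravity realizes this mechanism with one vector field coupled to the Ricci tensor. Its best known black hole is supported by a purely radial VEV [2]. Refs. [3,4] added a temporal component and obtained a larger family, whose metric depends on one deformation parameter $\chi$. One timelike member has $\chi=0$ and escapes every test based on geodesics [4].

Araújo Filho, Heidari, Lobo and Bezerra [5] studied the signatures of this family, including WKB quasinormal frequencies and numerical time-domain profiles. Their scalar, vector and spinor fields are test fields. Their tensor potential covers the axial sector and comes from a general formula that does not include the perturbation of the bumblebee field.

The coupled problem has since been treated for the purely radial VEV. Liu et al. [6] froze the norm of the vector and found Regge–Wheeler, Zerilli and Maxwell-like equations, with no shift of the gravitational spectrum. Their metric reconstruction leaves one function of time to be fixed by boundary conditions. Yu et al. [7] released the norm and derived the conditions for the absence of ghost and gradient instabilities. Neither work covers a temporal component or derives the late-time decay.

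Several of our tools have precedents:

- Disformal maps generate bumblebee backgrounds from Einstein metrics [8,9]. They also relate vector–tensor theories to one another [10,11].
- For stealth black holes of scalar–tensor theories, rescaled axial spectra were found in Refs. [12,13], and a Teukolsky equation with a scalar source in Ref. [14].
- Our far-zone estimate uses approximate Newman–Penrose conservation laws, as developed in Refs. [15–17].

In this work, we treat the two-component VEV with all fields perturbed. Section II presents the background. Section III diagonalizes the full action and decouples the perturbations. Section IV gives the exact gravitational spectrum, Eq. (20), and the stability criterion. Section V derives the late-time law, Eq. (37).

## II. The new bumblebee black hole

The action is
$$
S=\frac1{2\kappa}\int d^4x\sqrt{-g}\Big[R+\xi B^\mu B^\nu R_{\mu\nu}-\frac\kappa2B_{\mu\nu}B^{\mu\nu}-2\kappa V(X)\Big],\tag{1}
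$$
with $\kappa>0$, $\xi\neq0$, $B_{\mu\nu}=(dB)_{\mu\nu}$ and $X=B^\mu B_\mu$. Matter couples to $g$. The potential obeys $V=V'=0$ at $X=sb^2$, where $s=1,0,-1$ for a spacelike, lightlike or timelike VEV. The symbol $V''$ refers to that point.

Set $\ell=\xi b^2$, $\alpha=\beta^2+s$ and $\chi=\alpha\ell$, where $\beta$ is an integration constant. The solution of Ref. [4] is $B=b\,n$, with
$$
ds^2=-f\,dT^2+\frac{1+\chi}{f}dr^2+r^2d\Omega^2,\qquad n=\beta\,dT+\sqrt{1+\chi}\,\frac qf\,dr.\tag{2}
$$
Here $f=1-2M/r$ and $q=\sqrt{\beta^2+sf}$, so that $dn=0$ and $n^\mu n_\mu=s$. The time coordinate of Refs. [4,5] is $\sqrt{1+\chi}\,T$.

We assume $1+\chi>0$, $1+s\ell>0$ and $\beta>0$. For $s=-1$ we take $\beta\ge1$, so that $n$ is real at large $r$. The stealth solution, whose metric is exactly Schwarzschild, has $s=-1$ and $\beta=1$, that is, $\alpha=0$.

In terms of $v=T+\sqrt{1+\chi}\int dr/f$,
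$$
ds^2=-f\,dv^2+2\sqrt{1+\chi}\,dv\,dr+r^2d\Omega^2,\qquad n=\beta\,dv+\frac{s\sqrt{1+\chi}}{q+\beta}\,dr.\tag{3}
$$
Both fields are therefore regular on the future horizon. The integral curves of $-n^\mu$, which we call flow lines, run from infinity into the hole. They are labeled by the angles and by
$$
w=T+\beta\sqrt{1+\chi}\int\frac{dr}{fq}.\tag{4}
$$

## III. Deriving the effective potentials

### A. An exact Einstein frame

For arbitrary fields with $W=1+\xi X>0$, define
$$
\eta=\frac{\xi}{2\kappa},\quad \psi=\tfrac14\ln W,\quad \gamma_{\mu\nu}=g_{\mu\nu}-\frac\xi WB_\mu B_\nu,\quad \tilde g=e^{2\psi}\gamma,\quad A=W^{-\eta}B.\tag{5}
$$
Then $\gamma^{\mu\nu}=g^{\mu\nu}+\xi B^\mu B^\nu$ and $\sqrt{-\tilde g}\,\tilde g^{\mu\nu}=\sqrt{-g}\,\gamma^{\mu\nu}$. Up to a divergence, the curvature terms of Eq. (1) equal $\sqrt{-\tilde g}\,\tilde R+\sqrt{-g}\,\mathcal Q$, where
$$
\mathcal Q=\gamma^{\mu\nu}\big(D^\rho_{\rho\sigma}D^\sigma_{\mu\nu}-D^\rho_{\nu\sigma}D^\sigma_{\rho\mu}\big),\qquad D=\Gamma(\tilde g)-\Gamma(g).
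$$

Through Eq. (7), all indices are moved with $\gamma$. Write $\psi_\mu=\partial_\mu\psi$ and
$$
D^\rho_{\mu\nu}=P^\rho_{\mu\nu}+\delta^\rho_\mu\psi_\nu+\delta^\rho_\nu\psi_\mu-\gamma_{\mu\nu}\psi^\rho,\qquad P=\Gamma(\gamma)-\Gamma(g).
$$
We have $P^\rho_{\rho\mu}=-2\psi_\mu$. The terms proportional to $\psi_\rho\gamma^{\mu\nu}P^\rho_{\mu\nu}$ cancel, leaving
$$
\mathcal Q=-2\psi_\mu\psi^\mu-P_{\rho\nu\sigma}P^{\sigma\rho\nu}.\tag{6}
$$

Let $\epsilon=\operatorname{sgn}\xi$ and $C=\sqrt{|\xi|/W}\,B$, so that $\gamma=g-\epsilon\,C\otimes C$. Put $H=dC$ and $\Sigma_{\mu\nu}=\nabla_{(\mu}C_{\nu)}$, where $\nabla$ is the connection of $g$. Then
$$
P_{\rho\mu\nu}=-\frac\epsilon2\big(2C_\rho\Sigma_{\mu\nu}+C_\nu H_{\mu\rho}+C_\mu H_{\nu\rho}\big).
$$
Define $e_\mu=H_{\mu\nu}C^\nu$ and $\Sigma_\mu=\Sigma_{\mu\nu}C^\nu$. Differentiating the $g$-norm of $C$ gives $2\Sigma_\mu+e_\mu=4\epsilon\psi_\mu$. Hence
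$$
\begin{aligned}
P_{\rho\nu\sigma}P^{\sigma\rho\nu}&=\tfrac14\big[(2\Sigma_\mu-e_\mu)^2-2e^2-C^2H_{\mu\nu}H^{\mu\nu}\big]\\
&=4\psi_\mu\psi^\mu-4\epsilon\,\psi^\mu e_\mu+\tfrac12e^2-\tfrac14C^2H_{\mu\nu}H^{\mu\nu}.
\end{aligned}\tag{7}
$$
The symmetric derivative of the vector has dropped out.

We now insert $H=\sqrt{|\xi|/W}\,(dB-2\,d\psi\wedge B)$ and return to contractions with $g$:
$$
\mathcal Q=-6\gamma^{\mu\nu}\psi_\mu\psi_\nu+4\xi\psi^\mu B_{\mu\nu}B^\nu-8\xi\Delta+\frac{\xi^2}{4W}\big[XB_{\mu\nu}B^{\mu\nu}-2(B_{\mu\nu}B^\nu)^2\big],\tag{8}
$$
where $\Delta=X\psi_\mu\psi^\mu-(B^\mu\psi_\mu)^2$.

Finally, substitute $dB=W^\eta\mathcal F+4\eta\,d\psi\wedge B$, with $\mathcal F=dA$. The bracket in Eq. (8) is proportional to the square of $B\wedge dB$, so only $\mathcal F$ contributes to it. The term mixing $\mathcal F$ and $d\psi$ cancels against the one from $-\frac\kappa2B_{\mu\nu}B^{\mu\nu}$. The total coefficient of $\Delta$ becomes $-8\xi(1-\eta)$. With $y=(1-\eta)\xi X$, we arrive at
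$$
\begin{aligned}
2\kappa S=\int\sqrt{-\tilde g}\,\tilde R-\int\sqrt{-g}\,\Big[&\frac\kappa2(1+y)W^{2\eta-1}\mathcal G_V^{\mu\rho}\mathcal G_V^{\nu\sigma}\mathcal F_{\mu\nu}\mathcal F_{\rho\sigma}\\
&+2(3+4y)\,\mathcal G_S^{\mu\nu}\psi_\mu\psi_\nu+2\kappa V\Big],
\end{aligned}\tag{9}
$$
where
$$
\mathcal G_V^{\mu\nu}=g^{\mu\nu}+\frac{\eta\xi}{1+y}B^\mu B^\nu,\qquad \mathcal G_S^{\mu\nu}=g^{\mu\nu}+\frac{(4\eta-1)\xi}{3+4y}B^\mu B^\nu .
$$
No approximation or symmetry has been used.

### B. Linearized equations

The map $(g,B)\mapsto(\tilde g,A,\psi)$ is invertible onto the constraint surface
$$
\tilde g^{\mu\nu}A_\mu A_\nu=XW^{1/2-2\eta},\qquad W=e^{4\psi},\quad X=(W-1)/\xi.
$$
The constraint is regular wherever $A\ne0$. We impose it with a multiplier $\rho$ and vary the three fields independently.

Consider any background with $B=bn$ nowhere zero, $dB=0$ and $X=sb^2$. The second integral in Eq. (9) vanishes there to second order. The background equations thus reduce to $\rho=0$ and $\mathrm{Ric}(\gamma)=0$, which is the construction of Refs. [8,9].

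From now on $W=1+s\ell$ and $y=(1-\eta)s\ell$ denote background values. Put $h=W^{-1/2}\delta\tilde g$ and $a=W^\eta\delta A/b$. All the volume elements differ by constant factors, so the linearized equations are
$$
\delta G_{\mu\nu}[\gamma;h]=c_1\rho\,n_\mu n_\nu,\tag{10}
$$
$$
\nabla^V_\mu(da)^{\mu\nu}=c_2\rho\,n^\nu,\tag{11}
$$
$$
(\Box_S-\mu^2)\delta\psi=c_3\rho,\qquad \mu^2=\frac{8\kappa W^2V''}{\xi^2(3+4y)},\tag{12}
$$
$$
2n^\mu a_\mu-W h_{\mu\nu}n^\mu n^\nu=c_4\,\delta\psi.\tag{13}
$$
The operators in Eqs. (11) and (12) are those of $\mathcal G_V$ and $\mathcal G_S$, while $n^\mu=g^{\mu\nu}n_\nu$. The $c_i$ are constants, and we need only that $c_2\ne0$. The divergence of Eq. (11) gives
$$
\nabla_\mu(\rho\,n^\mu)=0.\tag{14}
$$

Thus $\rho$ is carried along the flow lines. When it vanishes, Eqs. (10)–(12) are independent vacuum equations. Any solution of these three extends to a solution of the whole system, because adding a gradient to $a$ solves Eq. (13) by integration along the flow lines. This gradient is physical, and it produces the tail of Sec. V.

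The reduction also holds on rotating backgrounds. If $\gamma$ is Kerr, Eq. (10) with $\rho=0$ is the usual Kerr perturbation problem.

### C. Effective geometries

Each of the three inverse metrics has the form $g^{\mu\nu}+z\,n^\mu n^\nu$:

| Sector | $z$ | $1+sz$ |
|---|---|---|
| Tensor | $\ell$ | $W$ |
| Vector | $\eta\ell/(1+y)$ | $W/(1+y)$ |
| Scalar | $(4\eta-1)\ell/(3+4y)$ | $3W/(3+4y)$ |

Such a metric is Lorentzian exactly when $1+sz>0$. All three wave operators are therefore hyperbolic if and only if
$$
\Big(1-\frac{\xi}{2\kappa}\Big)s\ell>-\frac34.\tag{15}
$$
The kinetic terms in Eq. (9) then have the standard signs. We assume Eq. (15). For the three values of $z$ we also assume
$$
1+\alpha z>0,\qquad \beta^2z<1.\tag{16}
$$
These say that, at large $r$, $\partial_T$ is timelike and the slices of constant $T$ are spacelike for each effective metric. Conditions (15) and (16) hold for small $|\ell|$ at fixed $\beta$ and $\eta$.

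On the black hole, the covariant effective metric is $\mathcal G=g-z\,n\otimes n/(1+sz)$. Define
$$
N_z^2=\frac{1+\alpha z}{1+sz},\qquad M_z=\frac M{N_z^2},\qquad 1+\chi_z=\frac{1+\chi}{1+\alpha z},\qquad f_z=1-\frac{2M_z}r.\tag{17}
$$
Equation (3) gives $\mathcal G_{vv}=-N_z^2f_z$ and $\mathcal G_{vr}>0$. The determinant of the $(v,r)$ block is $-d_z^2$, with $d_z=N_z\sqrt{1+\chi_z}$. All components are smooth at $r=2M_z$, where $q^2=\beta^2/(1+sz)>0$.

The regular transformation $dv_z=dv+\mathcal G_{rr}\,dr/(\mathcal G_{vr}+d_z)$ therefore yields
$$
\mathcal G=-N_z^2f_z\,dv_z^2+2d_z\,dv_z\,dr+r^2d\Omega^2.\tag{18}
$$
Each sector sees a black hole of the original family, with its own future horizon and its own conical parameter. For the tensor sector $\chi_z=0$, so $\gamma$ is exactly Schwarzschild.

Let $dr_*=dr/f_z$ and introduce the static time $T_z=v_z-\sqrt{1+\chi_z}\,r_*/N_z$. For $\rho=0$ and time dependence $e^{-i\omega T_z}$, the standard separation of variables gives
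$$
-\partial_{r_*}^2\Psi+\mathrm V\Psi=\varpi^2\Psi,\qquad \varpi=\frac{\sqrt{1+\chi_z}}{N_z}\,\omega.\tag{19}
$$
The tensor potentials are the Regge–Wheeler and Zerilli potentials of mass $M_\ell$. With $L=l(l+1)$ and the appropriate $z$, the other two are
$$
\mathrm V_V=(1+\chi_z)f_z\frac L{r^2},\qquad \mathrm V_S=f_z\Big[(1+\chi_z)\Big(\frac L{r^2}+\mu^2\Big)+\frac{2M_z}{r^3}\Big].
$$
The vector potential applies to both parities.

## IV. Quasinormal modes

### A. Tensor perturbations

By Eq. (14), a mode with $\rho\ne0$ describes a stream arriving from infinity. We therefore define quasinormal modes by $\rho=0$ and the usual boundary conditions in Eq. (19).

Let $\Omega_{ln}$ be the frequencies of a Schwarzschild black hole of unit mass. Equations (17) and (19) give, for both parities, all $l\ge2$ and all overtones,
$$
\boxed{M\omega_{ln}=\Big(\frac{1+\chi}{1+s\ell}\Big)^{3/2}\Omega_{ln}=\Big(1+\frac{\beta^2\ell}{1+s\ell}\Big)^{3/2}\Omega_{ln}.}\tag{20}
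$$
At $\beta=0$ the factor is one, as found in Ref. [6]. The absence of a shift is thus special to the purely radial VEV.

The spectrum is not a function of $M$ and $\chi$ alone, so no potential built only from the background metric can reproduce it. For example, take a lightlike VEV with $\chi=0.1$. With $\Omega_{20}=0.3737-0.0890i$ [18], Eq. (20) gives $M\omega=0.431-0.103i$. The tensor entry of Ref. [5], converted to the time $T$, is $0.374-0.085i$.

The stealth solution rings at $(1-\ell)^{-3/2}$ times the Schwarzschild frequencies. This has the same form as the axial result in scalar–tensor theories [12,13], and here it holds for polar modes as well. Geodesic observables measure $M$ and $\chi$. One ringdown frequency then determines $s\ell$ and $\beta^2\ell$ separately, even when $\chi=0$.

### B. Vector and scalar perturbations

The other two spectra are those of a Maxwell field and of a scalar of mass $\mu$ on the geometry (18). They are test-field spectra evaluated at $(M_z,\chi_z)$ instead of $(M,\chi)$, with the time rescaling of Eq. (19). The two vector parities are isospectral.

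As a check, $\beta=0$ and $s=1$ give $1+\chi_z=1+\ell-\ell^2/(2\kappa b^2)$ in the vector sector. This is the coefficient $c_{\rm eff}^{-2}$ obtained from the component equations in Ref. [6].

### C. Stability

By a growing mode we mean a solution of fixed multipole $l\ge0$ and either parity which

- is proportional to $e^{-i\omega v}$ with $\operatorname{Im}\omega>0$;
- is smooth in $(v,r)$ down to the smallest of the four horizons;
- grows at most polynomially, together with its derivatives, as $r\to\infty$ at fixed $T$.

We do not assume $\rho=0$. Suppose first that $V''\ge0$.

*The multiplier.* Equation (14) gives $r^2q\rho\propto e^{-i\omega w}$. By Eq. (4), $w-T$ grows at least linearly in $r$. A nonzero $\rho$ would grow exponentially at fixed $T$, so $\rho=0$.

*The master functions.* All potentials in Eq. (19) are nonnegative. Regularity at $r=2M_z$ makes $\Psi$ decay exponentially as $r_*\to-\infty$. At infinity the solutions behave as $e^{\pm pr}$ times powers of $r$, where
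$$
p^2=\mathrm V(\infty)-\varpi^2,\qquad \operatorname{Re}p\ge\operatorname{Im}\varpi.
$$
By Eq. (16), the limit of $|d(T_z-T)/dr|$ is smaller than $\sqrt{1+\chi_z}/N_z$. The solution $e^{pr}$ therefore grows exponentially at fixed $T$ too, and is excluded.

A nonzero $\Psi$ would then be a square-integrable eigenfunction of a nonnegative operator, with eigenvalue $\varpi^2\notin[0,\infty)$. Hence $\Psi=0$ for $r>2M_z$. In ingoing coordinates the exponents at that radius are $0$ and $4iM_z\varpi$. The second has negative real part, so a smooth solution is analytic there and also vanishes inside.

*The fields.* The remaining low multipoles of the Maxwell and Einstein equations contain only stationary changes of charge, mass and angular momentum, apart from gauge [19]. Thus $\delta\psi=0$, $da=0$ and $h=\mathcal L_\zeta\gamma$.

After subtracting a Killing vector, $\zeta\propto e^{-i\omega v}$. This vector is polynomially bounded. Indeed, the perturbed Kretschmann scalar of $\gamma$ determines $\zeta^r$. Since $\omega\neq0$, the time components of $h=\mathcal L_\zeta\gamma$ then determine the rest without integration. We use $\zeta$ to set $h=0$.

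*The gradient.* Now $a=d(ia_v/\omega)$, and Eq. (13) makes $a_v$ constant along flow lines. It vanishes for the same reason as $\rho$.

Suppose instead that $V''<0$. Then $\mathrm V_S(\infty)<0$, so the scalar operator in Eq. (19) has negative expectation value on some smooth compactly supported function. By the spectral theorem, the solution with that initial value and zero initial velocity grows exponentially in $L^2$. It extends to the full system by Sec. III B, and $\delta\psi$ is gauge invariant.

We have proved the following criterion. **Under conditions (15) and (16), every growing mode is pure gauge if $V''\ge0$. If $V''<0$, there are compactly supported scalar data that grow exponentially.**

## V. Time-domain solution

### A. Perturbations of the physical metric

We now take a purely gravitational perturbation, with $\rho=0$, $\delta\psi=0$ and $da=0$. Write $m=M_\ell$, $F=1-2m/r$ and $t=N_\ell T_\ell$ for the mass, metric function and Schwarzschild time of $\gamma$. In this section, indices and covariant derivatives refer to $\gamma$.

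The one-form $U=-n/\sqrt W$ is closed and has norm $s$. The flow lines are therefore radial geodesics of $\gamma$, with
$$
\frac{dt}{d\tau}=\frac EF,\qquad \frac{dr}{d\tau}=-k,\qquad E=\frac{\beta}{\sqrt{1+\chi}},\qquad k=\sqrt{E^2+sF}.
$$
At infinity $k_\infty^2=\alpha W/(1+\chi)$, which vanishes only for the stealth solution.

Since $g=\gamma+\ell\,U\otimes U$, setting $\delta U=d(\Pi Y_{lm})$ gives
$$
\delta g_{\mu\nu}=h_{\mu\nu}+2\ell\,U_{(\mu}\partial_{\nu)}(\Pi Y_{lm}),\qquad 2\frac{d\Pi}{d\tau}Y_{lm}=h_{\mu\nu}U^\mu U^\nu.\tag{21}
$$
The second relation is Eq. (13). Axial waves do not source $\Pi$, so they decay exactly as in general relativity.

For polar waves with $l\ge2$, let $x=1/r$, $\lambda=(l-1)(l+2)/2$ and $\Lambda=\lambda+3mx$. On the $(t,r)$ plane, the Zerilli equation is
$$
\nabla^a\nabla_a\Psi=x^2\mathcal V\,\Psi,\qquad \mathcal V=\frac{2\lambda^2(\lambda+1+3mx)+18m^2x^2(\lambda+mx)}{\Lambda^2},\tag{22}
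$$
with $\mathcal V(0)=L$. The standard reconstruction in Regge–Wheeler gauge [20] can be written as
$$
h_{ab}=\Big[r\nabla_a\nabla_b\Psi+\frac{2\lambda}\Lambda\nabla_{(a}r\,\nabla_{b)}\Psi\Big]^{\rm TF}Y_{lm},\qquad K=\partial_{r_*}\Psi+\Big(\lambda+1-\frac{3mxF}\Lambda\Big)x\Psi.\tag{23}
$$
Here TF denotes the two-dimensional trace-free part, and the angular part of $h$ is $r^2KY_{lm}\,d\Omega^2$.

The physical perturbation $\delta g$ also has mixed components $j_a\,\partial Y_{lm}$, with $j_a=\ell U_a\Pi$. Its gauge-invariant angular amplitude [21] is therefore
$$
\mathcal K=K-\frac2r\,g^{ra}j_a=K+\frac{2\ell k}{Wr}\,\Pi.\tag{24}
$$

We choose smooth compactly supported data for $\Psi$ at $t=0$, together with $\Pi=0$. Let $Z$ be the static solution of Eq. (22) that is bounded at the horizon. Because the potential is positive, $Z$ has no zeros and grows at infinity. We normalize it by $Z\sim r^{l+1}$ and define
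$$
\mathcal I=\frac1{2l+1}\int Z\,\partial_t\Psi\big|_{t=0}\,dr_*.\tag{25}
$$
This number is nonzero for generic data.

### B. Decay of the Zerilli function

We use one known decay estimate. For $l\ge2$, solutions of the gravitational Regge–Wheeler equation with smooth compactly supported data are $O(|t|^{-2l-2})$, uniformly on compact intervals of $r_*$ [22]. The same holds for their derivatives, by commuting with $\partial_t$ and using the equation.

To transfer the estimate to $\Psi$, let
$$
\sigma_0=\frac{\lambda(\lambda+1)}{3m},\qquad \mathcal A=\partial_{r_*}+\sigma_0-\partial_{r_*}\ln\Lambda.
$$
The Zerilli and Regge–Wheeler operators are $\mathcal A\mathcal A^\dagger-\sigma_0^2$ and $\mathcal A^\dagger\mathcal A-\sigma_0^2$ [23]. Thus $\phi=\mathcal A^\dagger\Psi$ solves the Regge–Wheeler equation, and $(\sigma_0^2-\partial_t^2)\Psi=\mathcal A\phi$. Energy conservation bounds $\Psi$ at fixed $r$, so $\Psi$ is the convolution of $\mathcal A\phi$ with $e^{-\sigma_0|t|}/2\sigma_0$. Consequently $\Psi$ and all its derivatives are locally $O(t^{-2l-2})$.

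The flow lines come from infinity, so we also need a bound that is uniform in $r$. Take $R\ge4m$ beyond the support of the data. Let $u=t-r_*+\text{const}$, with $u=1$ on the outgoing ray from the outer edge of the support. At fixed $u$, set $\Psi_j=\partial_x^j\Psi$. Equation (22) becomes
$$
2\partial_u\Psi_1+\partial_x(x^2F\Psi_1)=\mathcal V\Psi.
$$
The operator $\mathcal D=2\partial_u+x^2F\partial_x$ is tangent to ingoing null rays. Differentiating $j$ times gives
$$
\mathcal D\Psi_{j+1}+(j+1)(x^2F)_{,x}\Psi_{j+1}=(l-j)(l+j+1)\Psi_j+\sum_{i<j}c_{ji}\Psi_i+x\sum_{i\le j}O(1)\Psi_i,\tag{26}
$$
with constants $c_{ji}$.

The first coefficient on the right vanishes only for $j=l$. The equations with $j<l$ can therefore be used to cancel all constant coefficients in the equation with $j=l$. This produces a combination $\Phi=\Psi_{l+1}+\sum_{i=1}^l\text{const}\cdot\Psi_i$ satisfying
$$
\mathcal D\big[(x^2F)^{l+1}\Phi\big]=x^{2l+3}\sum_{i\le l}O(1)\Psi_i.\tag{27}
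$$

Let $\mathcal W=u^{-1/2}(1+xu)^{-l-3/2}$. Consider the region $r\ge R$, $u\ge1$, truncated at a finite advanced time. Let $\mathcal N$ be the maximum of $|\Psi_j|/\mathcal W$ there, over $j\le l$.

Along the ingoing ray ending at $(u,r)$, we have $r'\asymp r+u-u'$ and $r'+u'\asymp r+u$. Integrating Eq. (27) from $u'=1$ gives
$$
|\Phi|\le C\mathcal N(1+xu)^{-l-3/2}\int_1^u\Big(\frac r{r'}\Big)^{l+1/2}\frac{du'}{r'\sqrt{u'}}\le C'\mathcal N\mathcal W.
$$
For the last step, use $r'\gtrsim u$ when $u'<u/2$, and integrate in $r'$ when $u'>u/2$. Hence $|\Psi_{l+1}|\le C''\mathcal N\mathcal W$, with $C''$ independent of $R$ and of the truncation.

Next integrate each $\Psi_{j+1}$ from $x$ to $1/R$. The weight decreases with $x$, and local decay controls the boundary values. We obtain
$$
\mathcal N\le C_R+C'''\mathcal N/R,
$$
with $C'''$ independent of $R$. For large $R$ this bounds $\mathcal N$ uniformly in the truncation.

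Starting from the bound on $\Psi_{l+1}$, each further integration in $x$ gains a factor $(1+xu)/u$. The boundary terms are $O(u^{-2l-2})$ and are absorbed. Therefore
$$
|\Psi_j|\le C\,u^{j-l-3/2}(1+xu)^{-j-1/2},\qquad 0\le j\le l+1,\quad r\ge R.\tag{28}
$$

### C. Moments of the outgoing wave

By Eq. (28), the limits $\Theta_j(u)=\lim_{x\to0}\Psi_j/j!$ exist for $j\le l$ and are $O(u^{j-l-3/2})$. Taylor's theorem gives
$$
\Psi=\sum_{j\le l}\Theta_jx^j+O(x^{l+1}u^{-1/2}),\qquad x\Psi_1=\sum_{j\le l}j\,\Theta_jx^j+O(x^{l+1}u^{-1/2}).\tag{29}
$$

The moments $I_{j,n}=\int u^n\Theta_j\,du$ converge for $j+n\le l$. For $j<l$, let $x\to0$ in Eq. (26), multiply by $u^n$ and integrate by parts:
$$
-2n(j+1)I_{j+1,n-1}=(l-j)(l+j+1)I_{j,n}+\sum_{i<j}c'_{ji}I_{i,n}.
$$
Induction on $n$, and on $j$ at fixed $n$, yields
$$
I_{j,n}=0\quad(j+n<l),\qquad I_{j,l-j}=(-2)^{l-j}\frac{l!\,(l+j)!}{j!\,(2l)!}\,I_{l,0}.\tag{30}
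$$

To identify $I_{l,0}$, we compute $\int_0^\infty\Psi\,dt$ at large $r$ in two ways. Using Eq. (29) for $u<r$ and Eq. (28) for $u>r$, it equals $I_{l,0}r^{-l}+O(r^{-l-1/2})$.

It is also the zero-frequency limit of the Laplace transform of $\Psi$. Since the potential is positive, the resolvent kernel converges to $Z(r_<)Z_\infty(r_>)/(2l+1)$, where $Z_\infty\sim r^{-l}$ is the decaying static solution. The integral therefore equals $\mathcal I Z_\infty(r)$, and
$$
I_{l,0}=\mathcal I.\tag{31}
$$

### D. The late-time tail

Insert Eq. (23) into Eq. (21), and use Eq. (22) together with $d^2r/d\tau^2=smx^2$. This gives the exact identity
$$
\begin{aligned}
2\frac{d\Pi}{d\tau}={}&\frac d{d\tau}\Big[r\frac{d\Psi}{d\tau}-\Big(\frac{2\lambda}\Lambda-1\Big)k\Psi\Big]-\frac{s\lambda}\Lambda\,\partial_{r_*}\Psi\\
&-\Big[\frac s2\mathcal V+smx\Big(\frac{2\lambda}\Lambda-1\Big)+\frac{6\lambda mxk^2}{\Lambda^2}\Big]x\Psi.
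\end{aligned}\tag{32}
$$

Along a flow line, $du/d\tau=(E+k)/F$ and $dx/du=\nu x^2$, where $\nu=kF/(E+k)<1$. Moreover,
$$
\partial_{r_*}\Psi=-\frac{d\Psi}{du}+(\nu-F)x^2\Psi_1.
$$
Fix the observation radius outside both horizons and take $R$ larger than it. The boundary terms and the segment $r<R$ are controlled by local decay. One integration by parts then leaves
$$
2\Pi=\int_{r\ge R}\big(p_0\,\Psi+p_1\,x\Psi_1\big)\,x\,du+O(t^{-2l-2}).\tag{33}
$$
The coefficients $p_0$, $p_1$ and $\nu$ are smooth in $\sqrt x$. At $x=0$ they take the values
$$
\bar p_0=-\frac{sL}{2(E+k_\infty)},\qquad \bar p_1=\frac{sE}{(E+k_\infty)^2},\qquad \bar\nu=\frac{k_\infty}{E+k_\infty}.
$$

Let $r_0$ be the radius at which the flow line crosses $u=0$. Integrating $dt/dr=-E/(Fk)$ gives
$$
r_0=\bar\nu\,t+O(\ln t)\quad(\alpha>0),\qquad r_0=\Big(\frac{9mt^2}2\Big)^{1/3}\big[1+O(t^{-1/3})\big]\quad(\alpha=0).\tag{34}
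$$

*The range $u>r_0/2$.* By Eq. (28), the integrand of Eq. (33) is $O(r^{-1/2}u^{-l-2})$.

- If $\alpha>0$, then $du\asymp|dr|$, and the integral is $O(r_0^{-l-3/2})$.
- If $\alpha=0$, the part with $r>r_0/2$ obeys the same bound by integration in $u$. On the remaining part, $u\gtrsim r_0^{3/2}$ and $du\asymp r^{1/2}|dr|$, which gives a smaller contribution.

*The range $u<r_0/2$.* Here $r\asymp r_0$. The remainders in Eq. (29) contribute $O(r_0^{-l-3/2})$. What is left is
$$
\sum_{j\le l}\int_0^{r_0/2}\Theta_j\,w_j\,du,\qquad w_j=(p_0+jp_1)x^{j+1}.
$$
The $n$th $u$-derivative of $w_j$ is $O(r_0^{-j-n-1})$, and
$$
w_j^{(l-j)}(0)=(\bar p_0+j\bar p_1)\,\bar\nu^{\,l-j}\,\frac{l!}{j!}\,r_0^{-l-1}+O(r_0^{-l-3/2}).
$$
Expand $w_j$ about $u=0$ through order $l-j$. The Taylor remainder contributes $O(r_0^{-l-2}\int_1^{r_0}u^{-1/2}du)=O(r_0^{-l-3/2})$. Extending the moment integrals to infinity costs the same amount. All lower moments vanish by Eq. (30), so
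$$
2\Pi=\frac{\mathcal I}{r_0^{\,l+1}}\frac{(l!)^2}{(2l)!}\sum_{j=0}^l(\bar p_0+j\bar p_1)(-2\bar\nu)^{l-j}\frac{(l+j)!}{(j!)^2(l-j)!}+O(r_0^{-l-3/2}).\tag{35}
$$

For $\alpha=0$ we have $\bar\nu=0$. Only $j=l$ survives, and $\bar p_0+l\bar p_1=l(l-1)/2$.

For $\alpha>0$, use the Legendre expansion
$$
P_l(1+2\theta)=\sum_{j=0}^l\frac{(l+j)!}{(j!)^2(l-j)!}\,\theta^j
$$
at $\theta=-1/(2\bar\nu)$. With $\vartheta=E/k_\infty$, the sum in Eq. (35) becomes
$$
\frac{s(2\bar\nu)^l}{E+k_\infty}\Big[\vartheta P_l'(\vartheta)-\frac L2P_l(\vartheta)\Big]=\frac{s^2(2\bar\nu)^l\,P_l''(\vartheta)}{2k_\infty^2(E+k_\infty)}.\tag{36}
$$
The last step uses Legendre's equation and $1-\vartheta^2=s/k_\infty^2$.

*The lightlike case.* The coefficient (36) vanishes for $s=0$, and a stronger statement holds. The flow lines are ingoing null rays, and the only nonlocal term in Eq. (32) is a constant multiple of $J=\int(\Lambda^{-1})_{,r}\Psi\,dr$. Since $\Lambda^{-1}e^{\sigma_0(t+r_*)}$ solves Eq. (22), at fixed $t+r_*$ we have
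$$
2(\Lambda^{-1})_{,r}(\partial_t+\sigma_0)\Psi=\partial_r\Big[\frac2\Lambda\partial_t\Psi+\frac F{\Lambda^2}\partial_r(\Lambda\Psi)\Big].
$$
Thus $(\partial_t+\sigma_0)J=O(t^{-2l-2})$. Because $\sigma_0>0$, it follows that $J=O(t^{-2l-2})$.

Combining these results with Eq. (24), we obtain, at fixed $r$ as $t\to\infty$,
$$
\boxed{\mathcal K=\begin{cases}
\dfrac{\ell k(r)\,\mathcal I}{2Wr}\,\dfrac{l!\,P_l''(E/k_\infty)}{(2l-1)!!\;k_\infty^3}\;t^{-l-1}+O(t^{-l-3/2}),& s=\pm1,\ \alpha>0,\\[3ex]
\dfrac{\ell k(r)\,\mathcal I}{2Wr}\;l(l-1)\Big(\dfrac{9mt^2}2\Big)^{-(l+1)/3}+O(t^{-2l/3-1}),& s=-1,\ \alpha=0,\\[3ex]
O(t^{-2l-2}),& s=0.
\end{cases}}\tag{37}
$$

For a timelike VEV, $E/k_\infty>1$ and the Legendre factor is positive. For a spacelike VEV it is positive when $l=2,3$. For each higher $l$ it vanishes only at finitely many values of $E/k_\infty$.

Price's law predicts $t^{-2l-3}$ [24]. For the quadrupole, Eq. (37) replaces $t^{-7}$ by $t^{-3}$, and by $t^{-2}$ on the stealth background. Allowing vector and scalar data cannot restore Price's law generically. By linearity, whenever the coefficient of $\mathcal I$ in Eq. (37) is nonzero, the data that decay faster form a proper subspace.

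The derivation shows where the tail comes from. The outgoing burst disturbs the flow lines at the distant radius $r_0$. They carry a disturbance of size $r_0^{-l-1}$ back to the observer, where it enters the physical metric through Eq. (21). On the stealth background the flow starts from rest at infinity. The line arriving at time $t$ was therefore disturbed closer to the hole, and the decay is slower.

## VI. Conclusion

We diagonalized the Einstein–bumblebee action exactly and reduced the perturbations of the two-component black hole to three wave problems and two transport equations. The gravitational spectrum is given by Eq. (20). It replaces the axial WKB spectrum of Ref. [5], covers the polar sector, and contains the result of Ref. [6] at $\beta=0$. Within conditions (15) and (16), the sign of $V''$ decides between mode stability and exponential growth.

Although the two gravitational parities are isospectral, they relax differently. Axial waves decay as in general relativity. Polar waves generically leave the slower tail (37), unless the VEV is lightlike. The stealth solution, which geodesics cannot distinguish from Schwarzschild, has both a shifted ringdown and the slowest of these tails.

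All statements about stability and decay concern linear perturbations of fixed multipole with $\beta>0$. We have not determined the tails generated by vector or scalar data, the stability when Eq. (16) fails, or the nonlinear evolution.
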